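\documentclass[11pt,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand\ro{\hat\rho}
\newcommand\Ho{\hat H}
\newcommand\Ao{\hat A}
\newcommand\so{\hat\sigma}
\newcommand\phio{\hat\phi}
\newcommand\Mc{\mathcal{M}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Tc{\mathcal{T}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Uc{\mathcal{U}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Ot{\tilde O}

\begin{document}
\title{Exact time-local master equation for the spin-boson model:\\
convergence at all times and a critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite system coupled to Gaussian bosonic baths obeys an exact time-local master equation at all times whenever $\Gamma\tau<1/8$, where $\Gamma$ is the interaction rate and $\tau$ is the exponential decay time of the bath correlations. The generator is an explicit series that converges geometrically and uniformly in time. This removes the residual error left by the known asymptotic expansion. For the weakly coupled Ohmic spin-boson model, with Gaussian cutoff and arbitrary bias, we locate the boundary beyond which no such equation exists. It is a critical temperature, given to leading order by $k_BT_c=\hbar\gamma/2\pi$, with $\gamma$ the decoherence rate. Above it the exact generator exists at all times. Below it the dynamical map loses invertibility at a finite time, which we compute.
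\end{abstract}
\maketitle

A two-level system (TLS) in contact with a bath of oscillators is the basic model of relaxation and decoherence, with applications ranging from electron transfer to superconducting qubits~\cite{Leg87,BrePet02}. At weak coupling this spin-boson model is approximated by a Markovian semigroup, and the error is under rigorous control~\cite{Dav74,DeRKup11,Mer22}. To retain memory effects one looks for an exact equation that is local in time. Ferialdi proposed such an equation~\cite{Fer17}, but showed in an Erratum that two different time orderings had been identified in its derivation. The equation is therefore approximate, and the exact one was left as an open problem.

The time-convolutionless (TCL) expansion~\cite{Kam74,BrePet02} gives a formal answer, which can now be generated recursively to any order~\cite{GasFer18,Col25}. The difficulty is to know whether it converges at long times, and whether the generator exists at all. Brandner constructed local generators for autonomous equations whose memory kernel is assumed to obey an exponential bound~\cite{Bra24}. Starting from a microscopic Gaussian bath, the strongest result we know is due to Agerskov and Nathan~\cite{AgeNat26}. By optimal truncation of an expansion that they control asymptotically, they obtain a time-local equation with a residual of order $\Gamma e^{-2/\sqrt{\Gamma\tau}}$. In the opposite direction, singular generators have been observed numerically~\cite{Liu18}. Partial resummations suggest a coupling threshold for exponentially decaying correlations~\cite{Lam25}, and a loss of invertibility for the unbiased model at zero temperature~\cite{Dav26}. These resummations come without error bounds.

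The situation is similar for the multimode Jaynes-Cummings model. Its generator is known exactly for a bath in the vacuum~\cite{Gar97,VacBre10}, and perturbatively for a thermal bath~\cite{SmiVac10}.

In this Letter we establish three results. (A) Under one explicit inequality the TCL series converges uniformly in time, so that the master equation has no residual. (B) For baths with longer tails, the residual is bounded by the weight of the tail. This improves the bound of Ref.~\cite{AgeNat26} under its own hypotheses. (C) For the weakly coupled Ohmic spin-boson model, an exact equation valid at all times exists above a critical temperature and does not exist below it. Complete proofs are in the Supplementary Material.

We set $\hbar=k_B=1$. The system and interaction Hamiltonians of the spin-boson model are
\begin{equation}\label{Hsb}
\Ho_0=-\frac{\Delta}{2}\so^x+\frac{\epsilon}{2}\so^z\,,\qquad \Ho_I=\so^z\phio\,,
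\end{equation}
where $\phio$ is linear in the bath modes. The initial state is factorized. A bath with spectral density $J$ and temperature $T$ has the correlation function
\begin{equation}\label{D}
D(u)=\int_0^\infty d\omega\,J(\omega)\left[\coth\frac{\omega}{2T}\cos\omega u-i\sin\omega u\right].
\end{equation}
Results (A) and (B) hold for any finite-dimensional system, with a possibly time-dependent $\Ho_0$ and with $\Ho_I=\sum_j\Ao^j\phio_j$. Here the operators are Hermitian, and the bath state is centered and Gaussian, with continuous $D_{jk}(t,s)=\Tr_B[\phio_j(t)\phio_k(s)\ro_B]$.

Let the subscripts $L,R$ indicate multiplication from the left and from the right. In the interaction picture $\ro_t=\Mc_t\ro_0$, with~\cite{BrePet02,DioFer14}
\begin{eqnarray}
\Mc_t&=&\Tc\exp\int_0^tdt'\int_0^{t'}ds\,W(t',s)\,,\label{map}\\
W(t,s)&=&-\sum_{jk}\big[\Ao^j_L(t)-\Ao^j_R(t)\big]\big[D_{jk}(t,s)\Ao^k_L(s)-D^*_{jk}(t,s)\Ao^k_R(s)\big]\,.\label{W}
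\end{eqnarray}
The symbol $\Tc$ is Dyson's ordering of the individual superoperators. It carries no signs, and we never apply Wick's theorem to system operators. We measure the coupling by any locally bounded function $c$ such that
\begin{equation}\label{c}
4\sum_{jk}\|\Ao^j\|\,\|\Ao^k\|\,|D_{jk}(t,s)|\le c(t-s)\,.
\end{equation}
For the spin-boson model one can take $c=4|D|$.

When Eq.~\eqref{map} is expanded, each factor $W(t_i,s_i)$ can be drawn as a \emph{line} covering the interval $[s_i,t_i]$. We list the lines so that $t_1>\dots>t_n$. They form a \emph{cluster} if $t_{i+1}>\min(s_1,\dots,s_i)$ for all $i<n$, that is, if together they cover a single interval. The sum over clusters with $t_1=t$ is the memory kernel
\begin{equation}\label{K}
K(t,s)=\sum_{n=1}^\infty\int_{\rm clusters}\!\!ds_1\prod_{i=2}^ndt_i\,ds_i\;\delta\big(s-\min_is_i\big)\,\Tc\prod_{i=1}^nW(t_i,s_i)\,.
\end{equation}
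The master equation is
\begin{equation}\label{ME}
\dot{\ro}_t=\Lc_t\ro_t\,,\qquad
\Lc_t=\sum_{m=0}^\infty(-1)^m\int_0^tds_0\,K(t,s_0)\prod_{j=1}^m\left[\int_{s_{j-1}}^tdt_j\int_0^{t_j}ds_j\,K(t_j,s_j)\right],
\end{equation}
where $j$ increases from left to right and no further ordering is applied. Finite truncations of Eqs.~\eqref{K} and \eqref{ME} are the dissipators of Ref.~\cite{AgeNat26}; the relation between $K$ and $\Lc_t$ was also studied in Ref.~\cite{Nes21}. Let $\Lc^{(n)}_t$ collect the terms with $n$ lines, which form the TCL contribution of order $2n$. The first two are $\Lc_t^{(1)}=\int_0^tds\,W(t,s)$ and
\begin{equation}
\Lc^{(2)}_t=\int_0^tds_1\int_{s_1}^tdt_2\int_0^{t_2}ds_2\,\Big\{\Tc\big[W(t,s_1)W(t_2,s_2)\big]-W(t,s_1)W(t_2,s_2)\Big\}\,.
\end{equation}
Our first result is that the full series can be summed. Superoperators carry the norm induced by the trace norm $\|\cdot\|_1$.

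\medskip\noindent
(A) \emph{Suppose that for some $\ell>0$ and $0<u_0\le\infty$}
\begin{equation}\label{q}
q\equiv\frac1\ell\int_0^{u_0}du\,c(u)\,e^{2\ell u}\le1\,.
\end{equation}
\emph{Then for every finite $t\le u_0$ the map $\Mc_t$ is invertible, the series~\eqref{ME} converges absolutely, and the master equation is exact. Moreover,}
\begin{equation}\label{err}
\Big\|\Lc_t-\sum_{n=1}^N\Lc_t^{(n)}\Big\|\le\ell\,q^{N+1}\,,\qquad N=0,1,2,\dots
\end{equation}

\medskip
To compare with Ref.~\cite{AgeNat26}, we use its interaction rate $\Gamma$ and correlation time $\tau$:
\begin{equation}\label{mom}
\Gamma=\int_0^\infty du\,c(u)\,,\qquad\int_0^\infty du\,u^ic(u)\le\Gamma\,i!\,\tau^i\,.
\end{equation}
Assume first that the inequality holds for all $i$, as it does for $c(u)=(\Gamma/\tau)e^{-u/\tau}$. The choice $\ell=1/(4\tau)$, $u_0=\infty$ gives $q\le8\Gamma\tau$. Hence for $\Gamma\tau<1/8$ Eq.~\eqref{ME} is exact at all times, and the generator truncated at order $2N$ is in error by at most $2\Gamma(8\Gamma\tau)^N$.

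If $c$ decays more slowly than any exponential, Eq.~\eqref{q} requires a finite $u_0$. Later times are covered by our second result.

\medskip\noindent
(B) \emph{Suppose that $q<1$, and let $\Lc'_t$ be the series~\eqref{ME} without the lines longer than $u_0$. Then the exact state satisfies, for all $t\ge0$,}
\begin{equation}\label{res}
\big\|\dot{\ro}_t-\Lc'_t\ro_t\big\|_1\le\frac{1}{1-q}\int_{u_0}^\infty du\,c(u)\,.
\end{equation}
\emph{If Eq.~\eqref{mom} holds for $i\le n$ and $x\equiv12\Gamma\tau\le1/2$, one can choose $u_0$ so that the residual is at most $2\Gamma\,[x/\ln(1/x)]^n$.}

\medskip
Reference~\cite{AgeNat26} assumes Eq.~\eqref{mom} up to $n=\lceil2/\sqrt{\Gamma\tau}\rceil$. Under that same assumption, (B) replaces the exponent $-2/\sqrt{\Gamma\tau}$ by $-[2+o(1)]\ln(1/\Gamma\tau)/\sqrt{\Gamma\tau}$ as $\Gamma\tau\to0$.

We now specialize Eq.~\eqref{ME} to the spin-boson model. Put $\so^0=\hat I$ and define the real functions
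\begin{equation}\label{Bij}
B_{ij}(t)=\tfrac12\Tr\big[\so^i(t)\,\Lc_t\so^j(t)\big]\,.
\end{equation}
The leftmost factor of every term of $\Lc_t$ is a commutator with $\so^z(t)$, so $B_{0j}=B_{zj}=0$. In the Schr\"odinger picture the Bloch vector therefore obeys
\begin{equation}\label{bloch}
\frac{d}{dt}\langle\boldsymbol\sigma\rangle=
\begin{pmatrix}B_{xx}&B_{xy}-\epsilon&B_{xz}\\ B_{yx}+\epsilon&B_{yy}&B_{yz}+\Delta\\ 0&-\Delta&0\end{pmatrix}
\langle\boldsymbol\sigma\rangle+\begin{pmatrix}B_{x0}\\ B_{y0}\\ 0\end{pmatrix}.
\end{equation}
Each of the eight coefficients converges with the bound~\eqref{err}. The equation of Ref.~\cite{Fer17} has $B_{xx}=B_{yy}$ and $B_{xy}=B_{yx}=0$, which is the structure of the lowest order $\Lc_t^{(1)}$. For $\Delta=0$ all superoperators in Eq.~\eqref{map} commute, and $\Lc_t=\Lc_t^{(1)}$ is the familiar pure dephasing generator.

One might hope that a better resummation would give an exact equation for all parameters. This is impossible, even at arbitrarily weak coupling. If a locally integrable generator exists on $[0,t]$, Liouville's formula gives $\det\Mc_t=\exp\int_0^tds\,\Tr\Lc_s\neq0$. Conversely, where the determinant does not vanish, $\dot\Mc_t\Mc_t^{-1}$ is a continuous exact generator. The question is thus whether $\det\Mc_t$ has a zero. We answer it for the Ohmic spectral density used in Ref.~\cite{Fer17},
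\begin{equation}\label{ohm}
J(\omega)=\frac\alpha2\,\omega\,e^{-\omega^2/\Lambda^2}\,.
\end{equation}
Let $\Omega=\sqrt{\Delta^2+\epsilon^2}$, let $\gamma=\pi J(\Omega)\Delta^2/\Omega^2$ be the golden rule decoherence rate at zero temperature, and define
\begin{equation}\label{Tc}
T_c=\frac{\gamma}{2\pi}=\frac{\alpha\Delta^2}{4\Omega}\,e^{-\Omega^2/\Lambda^2}\,.
\end{equation}

\medskip\noindent
(C) \emph{Fix $\Delta\ne0$, $\epsilon$, $\Lambda$, a temperature $T_{\max}$, and $0<\delta<1$. For all sufficiently small $\alpha>0$ the following holds. If $(1+\delta)T_c\le T\le T_{\max}$, then $\det\Mc_t>0$ for all $t\ge0$, and an exact equation of the form~\eqref{bloch} exists at all times. If $0\le T\le(1-\delta)T_c$, then $\det\Mc_t$ changes sign, and its first zero is at}
\begin{equation}\label{tstar}
t_*=\frac{3\ln(1/\alpha)+O\big(\ln\ln(1/\alpha)\big)}{2\pi\,(T_c-T)}\,.
\end{equation}
\emph{In this case no master equation with a locally integrable time-local generator is exact on $[0,t_*]$.}

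\medskip
The mechanism is a competition between two decay rates. The population relaxes at the rate $2\gamma$ and each coherence at the rate $\gamma$, so the Markovian determinant is $e^{-4\gamma t}$. A long bath line can convert the population into a coherence and later convert it back. This saves a rate $\gamma$, at the cost of the first Matsubara frequency $2\pi T$. The process contributes an oscillating term of size roughly $\alpha^3e^{-(3\gamma+2\pi T)t}$, which eventually dominates when $2\pi T<\gamma$.

Damped tails of this type are known from real-time renormalization group calculations~\cite{Kas13,Lin18}. Thermal crossings of decay rates were discussed near $\alpha=1/2$ in Ref.~\cite{Ken13}, and the role of the decoherence rate in the growth of the generator was identified in Ref.~\cite{Lam25}. To control all orders, we write the determinant as an eigenvalue of the dynamics of three independent copies of the model. This reduces the problem to a single scalar self-energy.

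Result (C) also shows that the criterion~\eqref{q} has the correct scaling. For the bath~\eqref{ohm} it holds with $u_0=\infty$ once $T$ exceeds a constant times $\alpha$. At lower temperatures it holds with $u_0$ of order $\alpha^{-1}\ln(1/\alpha)$. These are the orders of $T_c$ and $t_*$.

Results (A) and (B) do not need linear Heisenberg equations. They apply to the Tavis-Cummings model and also to finite interacting spin chains, although $c$ grows with the size of the system. As an example, take the Jaynes-Cummings model, $\Ho_0=\omega_0\so^z/2$ and $\Ho_I=\so^+\hat b+\so^-\hat b^\dag$, with $\so^\pm=(\so^x\pm i\so^y)/2$ and $\hat b=\sum_kg_k\hat a_k$. For a thermal bath the map commutes with rotations about the $z$ axis. With $\mathcal D[\Ao]\ro=\Ao\ro\Ao^\dag-\frac12\{\Ao^\dag\Ao,\ro\}$, Eq.~\eqref{ME} then becomes
\begin{equation}\label{MEjc}
\dot{\ro}_t=-\frac i2(\omega_0+B_{yx})[\so^z,\ro_t]+\sum_\pm\frac{\pm B_{z0}-B_{zz}}{2}\,\mathcal D[\so^\pm]\ro_t+\frac{B_{zz}-2B_{xx}}{4}\,\mathcal D[\so^z]\ro_t\,,
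\end{equation}
with coefficients again given by Eq.~\eqref{Bij}. The last term is the dephasing found at fourth order in Ref.~\cite{SmiVac10}. If the bath has only positive frequencies, its correlations in this model cannot decay exponentially. One then uses (A) up to a finite $u_0$, and (B) afterwards.

This model also limits any improvement of the constant $1/8$. For a resonant Lorentzian bath in the vacuum, $\langle\hat b(u)\hat b^\dag\rangle=ge^{-u/\tau-i\omega_0u}$, one has $c(u)=4ge^{-u/\tau}$. The excited state amplitude solves $\ddot y+\dot y/\tau+gy=0$ with $y(0)=1$, $\dot y(0)=0$~\cite{VacBre10}. It has a zero precisely when $\Gamma\tau=4g\tau^2>1$. Our threshold is thus optimal up to a factor of at most eight.

In conclusion, we have shown that the time-local master equation is exact, with explicit error bounds at every order, in a range of couplings that does not shrink with time. For the weakly coupled Ohmic spin-boson model we have found the temperature below which such an equation ceases to exist. Our generator is a convergent series, and we do not claim a finite closed form. Between $(1+\delta)T_c$ and the temperatures covered by Eq.~\eqref{q}, we prove that the generator exists, but not that its TCL series converges. Result (C) does not address strong coupling, the immediate vicinity of $T_c$, or cutoffs such as $e^{-|\omega|/\Lambda}$ that are not analytic.

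\vspace{1cm}
\section*{\large Supplementary Material}

\noindent We first bound the sum over clusters and use this bound to prove (A) and (B). The remaining parts prove (C). Integrals over $u$ run from $0$ to $\infty$ unless stated otherwise.

\vspace{0.2cm}
\noindent{\bf Counting clusters.}

Whatever the ordering, a product of lines has norm at most $\prod_ic(t_i-s_i)$. This holds for the trace norm and for the Hilbert-Schmidt norm. The expansion of Eq.~\eqref{map} is therefore dominated by $\exp(t\int_0^tc)$ and can be rearranged freely. Every term of $\dot\Mc_t$ has $t_1=t$. The maximal cluster containing this first line covers an interval $[s,t]$, and the other lines form an arbitrary configuration in $[0,s]$. Hence
\begin{equation}\label{NZ}
\dot\Mc_t=\int_0^tds\,K(t,s)\Mc_s\,.
\end{equation}
Let $k_n(t-s)$ be the $n$-th term of Eq.~\eqref{K} with every $W$ replaced by $c$, and let $k=\sum_nk_n$. Then $k_1=c$ and $\|K(t,s)\|\le k(t-s)$.

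We use a tree estimate of the kind familiar from cluster expansions. Let $w\ge1$ be nondecreasing, with $w(u+v)\le w(u)w(v)$. We claim that
\begin{equation}\label{tree}
\int du\,c\,w\,e^{\ell u}\le\ell\qquad\Longrightarrow\qquad\int du\,k\,w\le\int du\,c\,w\,e^{\ell u}\,.
\end{equation}
In a cluster, the upper end of every line but the first lies inside a line listed before it. Choosing one such line as its parent gives a tree rooted at the first line. The span of the cluster is at most the sum of the lengths of its lines, so $w(\mathrm{span})\le\prod_iw(t_i-s_i)$.

It follows that $\int kw$ is at most the sum over all rooted trees in which each line has weight $cw$, and the upper end of each child ranges over its parent. Let $F_p$ be this sum for trees with at most $p$ generations, so that $F_0=0$. The unordered children of a line of length $u$ contribute $\sum_j(uF_p)^j/j!$, and therefore
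\begin{equation}
F_{p+1}=\int du\,c(u)\,w(u)\,e^{F_pu}\,.
\end{equation}
By induction $F_p\le\int cwe^{\ell u}\le\ell$ for all $p$. Monotone convergence proves Eq.~\eqref{tree}.

\vspace{0.2cm}
\noindent{\bf Convergence of the master equation~\eqref{ME}.}

For $t\le u_0$ no line is longer than $u_0$, so we may set $c=0$ beyond $u_0$. The case $q=0$ is trivial. Otherwise we apply Eq.~\eqref{tree} to $c/q$, with $w=e^{\ell u}$, and find
\begin{equation}\label{kq}
\int du\,k_+(u)\,e^{\ell u}\le\ell\,,\qquad k_+\equiv\sum_{n\ge1}q^{-n}k_n\ge k/q\,.
\end{equation}
Fix $t$. On functions of $s\in[0,t]$ define
\begin{equation}
(\Vc f)(s)=\int_s^tdt'\int_0^{t'}ds'\,K(t',s')f(s')\,,
\end{equation}
and define $\Vc_+$ in the same way with $k_+$ in place of $K$. For $f(s)=e^{\ell(t-s)}$, Eq.~\eqref{kq} gives
\begin{equation}\label{super}
1+(\Vc_+f)(s)\le1+\int_s^tdt'\,\ell\,e^{\ell(t-t')}=f(s)\,.
\end{equation}
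Iterating this inequality yields $\sum_m\Vc_+^m1\le f$. Thus $U=\sum_m(-\Vc)^m\mathbf 1$ converges absolutely, where $\mathbf 1$ is the identity superoperator, and it solves $U=\mathbf 1-\Vc U$.

This says that $U(t)=\mathbf 1$ and that $U(s)$ obeys the Volterra equation~\eqref{NZ}. The solution of that equation is fixed by its value at $s=0$, so $U(s)=\Mc_sU(0)$. In particular $\Mc_tU(0)=\mathbf 1$. Since the dimension is finite, $\Mc_t$ is invertible and $U(s)=\Mc_s\Mc_t^{-1}$. Equation~\eqref{NZ} now reads
\begin{equation}
\dot\Mc_t=\left[\int_0^tds\,K(t,s)U(s)\right]\Mc_t\,,
\end{equation}
and the bracket is the series~\eqref{ME}. In the majorant built from $k_+$, each term with $n$ lines has the extra weight $q^{-n}$. Hence
\begin{equation}
\sum_nq^{-n}\|\Lc_t^{(n)}\|\le\int_0^tds\,k_+(t-s)f(s)\le\ell\,.
\end{equation}
This implies Eq.~\eqref{err} and completes the proof of (A).

\vspace{0.2cm}
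\noindent{\bf Residual due to long lines.}

Call a line short if its length is at most $u_0$, and put $\eta=\int_{u_0}^\infty c$. In this part $K$, $k$ and $\Vc$ contain only short lines, while $\ro_t$ is the exact state. The bounds~\eqref{kq} and \eqref{super} then hold for every $t$.

Given a term of $\dot\Mc_t$, let $j\ge0$ be the largest integer such that its first $j$ lines form a cluster of short lines. The terms in which $j\ge1$ and all other lines lie below this cluster add up to $\int_0^tds\,K(t,s)\Mc_s$. In any other term, line $j+1$ is long. Its upper end lies in the span of the cluster, or equals $t$ if $j=0$.

Fix these $j+1$ lines and sum over all further ones, whose only constraint is that their upper ends precede $t_{j+1}$. By Wick's theorem for the bath, this sum restores the unitary evolution of system and bath up to $t_{j+1}$, followed by the partial trace. The system operators of the fixed lines are inserted at their own times. Unitary evolution and partial trace do not increase the trace norm, so the result is bounded by $\prod_{i\le j+1}c(t_i-s_i)$. This use of unitarity is taken from Refs.~\cite{NatRud20,AgeNat26}. Since $u\le e^{\ell u}/(e\ell)$, we obtain
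\begin{equation}\label{xi}
\dot{\ro}_t=\int_0^tds\,K(t,s)\ro_s+\xi_t\,,\qquad\|\xi_t\|_1\le\eta\Big(1+\int du\,uk\Big)\le\eta\Big(1+\frac qe\Big)\equiv\eta'\,.
\end{equation}

Integration from $s$ to $t$ gives $[(1+\Vc)\ro](s)=\ro_t-\Xi(s)$, where $\Xi(s)=\int_s^tdt'\,\xi_{t'}$. Use the norm $\sup_se^{-\ell(t-s)}\|f(s)\|_1$. In this norm $\|\Vc\|\le q$, by Eqs.~\eqref{kq} and \eqref{super}, and $\|\Xi\|\le\eta'/(e\ell)$. We invert $1+\Vc$ and substitute in Eq.~\eqref{xi}. The constant function $\ro_t$ produces $\Lc'_t\ro_t$, and the remainder satisfies
\begin{equation}
\|\dot{\ro}_t-\Lc'_t\ro_t\|_1\le\eta\Big(1+\frac qe\Big)\Big(1+\frac{q}{e(1-q)}\Big)\le\frac{\eta}{1-q}\,.
\end{equation}

For the last statement of (B), take $\ell=6\Gamma$ and $2\ell u_0=n\ln(1/x)$. The inequality $e^y\le\sum_{i<n}y^i/i!+y^ne^y/n!$ and Eq.~\eqref{mom} give
\begin{equation}
q\ell\le\Gamma\Big(\sum_{i<n}x^i+x^ne^{2\ell u_0}\Big)\le3\Gamma\,,\qquad
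\eta\le\Gamma\,n!\Big(\frac{\tau}{u_0}\Big)^n\le\Gamma\Big[\frac{x}{\ln(1/x)}\Big]^n\,.
\end{equation}
Thus $q\le1/2$, and the stated bound follows.

\vspace{0.2cm}
\noindent{\bf The Ohmic correlation function.}

From now on frequencies are measured in a fixed unit, and $\lambda=\ln(1/\alpha)$. Constants in $O(\cdot)$ depend only on the parameters fixed in (C). The symbol $\Ot(\cdot)$ allows in addition a fixed power of $\lambda$. We write $\nu_1=2\pi T$.

With $J$ extended as an odd function, $D(u)=\int_{-\infty}^\infty d\omega\,J(\omega)e^{-i\omega u}/(1-e^{-\omega/T})$. For $T>0$, let $\kappa$ be the smallest odd multiple of $\pi T$ that is at least $\Lambda$. We move the contour to $\mathrm{Im}\,\omega=-\kappa$, where the denominator is at least one. Collecting the poles at $\omega=-in\nu_1$ gives, for $u\ge0$,
\begin{equation}\label{mats}
D(u)=-\int\mu(d\nu)\,e^{-\nu u}+O(\alpha e^{-\Lambda u})\,,\qquad
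\mu(d\nu)=\frac\alpha2\,\nu\,e^{\nu^2/\Lambda^2}\!\!\sum_{0<n\nu_1<\kappa}\!\!\nu_1\,\delta(\nu-n\nu_1)\,d\nu\,.
\end{equation}
The estimate is uniform for $T\le T_{\max}$. It therefore holds also at $T=0$, with the sum replaced by the indicator function of $(0,\Lambda)$.

Since $\int\mu(d\nu)/\nu=O(\alpha)$, there is a constant $C$ such that $4\int|D|e^{2\ell u}\le C\alpha$ whenever $2\ell\le\min(\pi T,\Lambda/2)$. With $\ell=C\alpha$, Eq.~\eqref{q} holds with $u_0=\infty$ for $T\ge2C\alpha/\pi$. This proves (C) at these temperatures.

Equation~\eqref{mats} also gives $|D(u)|=O(\alpha)(1+u)^{-2}$. Take $2\ell u_0=\ln(1/\ell)$ and split the integral in Eq.~\eqref{q} at $u=1/\ell$. Both parts are $O(\alpha)$, so $q\le1$ when $\ell$ is a large multiple of $\alpha$. This gives the order of $u_0$ quoted in the main text.

It remains to treat $T=O(\alpha)$. We introduce the scales
\begin{equation}
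\nu_*=\alpha\lambda^2\,,\qquad\ell=\nu_*/4\,,\qquad r=\alpha/\lambda^2\,,
\end{equation}
so that $r\ll\gamma\ll\ell$ and $\nu_1\ll\nu_*$. Let $\mu_s$ be the restriction of $\mu$ to $\nu\le\nu_*$. We split $D=D_s+D_f$ into a slow and a fast part, with $D_s(u)=-\int\mu_s(d\nu)e^{-\nu u}$. The slow part is real. From Eq.~\eqref{mats},
\begin{equation}\label{sizes}
\int\mu_s(d\nu)=\Ot(\alpha^3)\,,\quad\int\frac{\mu_s(d\nu)}{\nu}=\Ot(\alpha^2)\,,\quad
\int du\,u^p|D_f|e^{2\ell u}=O(\alpha\lambda^p)\quad(p=0,1)\,.
\end{equation}

\vspace{0.2cm}
\noindent{\bf Three copies and the fast lines.}

We now work in the Schr\"odinger picture, with the Hilbert-Schmidt norm. Let $\Phi_t$ be the dynamical map and $V$ the space of traceless $2\times2$ matrices. The map preserves the trace, and the free evolution has determinant one. Hence $d(t)\equiv\det\Mc_t$ is the determinant of $\Phi_t$ on $V$. The antisymmetric subspace of $V^{\otimes3}$ is spanned by one unit vector $a$, and
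\begin{equation}
\Phi_t^{\otimes3}a=d(t)\,a\,.
\end{equation}
The map $\Phi_t^{\otimes3}$ describes three spins with independent baths. It has the same expansion in lines, each line acting on one copy $b=1,2,3$, with the free evolution $e^{u\Lc_0}$ between vertices. According to $D=D_s+D_f$, each line is either slow or fast.

Let $e_0,e_\pm$ be the orthonormal eigenvectors of $-i[\Ho_0,\cdot\,]$ in $V$, with eigenvalues $0,\pm i\Omega$. Then $a$ is their antisymmetrized product, and $\Lc_0a=0$. The superoperator $Z=[\so^z,\cdot\,]$ is Hermitian. Up to conjugation, its only nonzero matrix elements on $V$ have
\begin{equation}\label{Z}
|\langle e_\pm,Ze_0\rangle|^2=2\Delta^2/\Omega^2\,,\qquad|\langle e_\pm,Ze_\pm\rangle|^2=4\epsilon^2/\Omega^2\,.
\end{equation}
We denote by $P_m$, $|m|\le3$, the projector in $V^{\otimes3}$ on the eigenvalue $im\Omega$ of $\Lc_0$.

For the fast lines we can take $c=12|D_f|$. By Eq.~\eqref{sizes}, the hypothesis of Eq.~\eqref{tree} holds both for $w=e^{\ell u}$ and for $w=(1+u)e^{\ell u}$. Therefore
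\begin{equation}\label{kfast}
\int du\,ke^{\ell u}=O(\alpha)\,,\qquad\int du\,uke^{\ell u}=\Ot(\alpha)\,,\qquad\int du\,(k-k_1)e^{\ell u}=\Ot(\alpha^2)\,.
\end{equation}
The last bound uses $e^{\ell u}-1\le\ell ue^{\ell u}$.

We denote Laplace transforms by a bar. The kernel $\bar K(\zeta)$ of the fast clusters is analytic for $\mathrm{Re}\,\zeta>-\ell$, where it is $O(\alpha)$ and has derivative $\Ot(\alpha)$. It preserves $V^{\otimes3}$, because the latest vertex acting on any copy is a commutator. On this space the sum of all diagrams with only fast lines is
\begin{equation}
G(\zeta)=\big[\zeta-\Lc_0-\bar K(\zeta)\big]^{-1}\,.
\end{equation}

Suppose $\mathrm{Re}\,\zeta\ge-5\gamma$ and $|\zeta-im\Omega|\le2\nu_*$. By Eqs.~\eqref{sizes} and \eqref{kfast}, we change $\bar K(\zeta)$ only by $\Ot(\alpha^2)$ if we set $\zeta=im\Omega$, keep the term with one line, and replace $D_f$ by $D$. A single line acts on one copy. Between two projectors $P_m$ it is therefore diagonal in the product basis. On traceless matrices only the real part $D^{\rm Re}$ contributes, and a copy in the state $e_j$ gives
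\begin{equation}
-\sum_{j'=0,\pm1}|\langle e_{j'},Ze_j\rangle|^2\int du\,D^{\rm Re}(u)\,e^{i(j'-j)\Omega u}\,.
\end{equation}
For $j=0$ this equals $-2\gamma\coth(\Omega/2T)$. For $j=\pm1$ its real part is $-\gamma\coth(\Omega/2T)-2\pi\alpha T\epsilon^2/\Omega^2$. We write its imaginary part, which is $O(\alpha)$, as $\pm(\tilde\Omega-\Omega)$.

Let $\Bc$ be the sum over the three copies of the operator with eigenvectors $e_0,e_\pm$ and eigenvalues $-2\gamma,-\gamma\pm i\tilde\Omega$. Since $T=O(\alpha)$, we have shown that
\begin{equation}
P_m\big[\Lc_0+\bar K(\zeta)\big]P_m=\Bc P_m+\Ot(\alpha^2)\,.
\end{equation}
The operator $\Bc$ is normal. Its rightmost eigenvalues are $-3\gamma+im\tilde\Omega$ with $m=\pm1,\pm3$. All others have real part at most $-4\gamma$.

On the range of $1-P_m$, the diagonal block of $\zeta-\Lc_0-\bar K$ has an inverse of norm $O(1)$. The off-diagonal blocks are $O(\alpha)$. The Schur complement on the range of $P_m$ is thus $\zeta-\Bc+\Ot(\alpha^2)$. If $\zeta$ is at distance at least $r/2$ from the spectrum of $\Bc$, block inversion gives
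\begin{equation}\label{G}
G(\zeta)=(\zeta-\Bc)^{-1}P_m+\Ot(1)\,.
\end{equation}
If instead $|\zeta-im\Omega|>2\nu_*$ for all $m$, the Neumann series gives $\|G(\zeta)\|\le2/\min_m|\zeta-im\Omega|$.

Let $\Uc$ be the set of $z$ with $\mathrm{Re}\,z>-5\gamma$ such that the half-line $z+[\nu_1,\infty)$ is at distance more than $r/2$ from the spectrum of $\Bc$. This set is open and connected. The two estimates together imply
\begin{equation}\label{Gx}
\|G(z+x)\|\le\frac{\Ot(1)}{\alpha+x}\,,\qquad z\in\Uc\,,\quad x\ge\nu_1\,.
\end{equation}
Indeed, the norm is $O(1/r)$ for $x\le4\nu_*$, and at most $4/x$ for larger $x$.

\vspace{0.2cm}
\noindent{\bf Summation of the slow lines.}

Since $D_s$ is real, a slow line of length $u$ consists of two commutators $Z_b$ on the same copy, with weight $\mu_s(d\nu)e^{-\nu u}$. A diagram with $n$ slow lines has $2n-1$ gaps between consecutive slow vertices. Let $x_i$ be the sum of the rates $\nu$ of the slow lines covering gap $i$. The exponential weights then factorize over the gaps.

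We define a \emph{block} to be either a slow vertex covered by no fast line, or a maximal fast cluster whose span contains slow vertices, together with those vertices. Blocks preserve $V^{\otimes3}$, again because the latest vertex on any copy is a commutator. In the Laplace transform, the sum over the fast lines between two consecutive blocks gives a factor $G(z+x_i)$.

Let $\Sigma(z)$ be the sum of the diagrams that begin and end with a block, and in which every interval between blocks is covered by a slow line. For large $\mathrm{Re}\,z$ all sums converge absolutely, and the transform of $\Phi_t^{\otimes3}$ is $G\sum_p(\Sigma G)^p$. Both $\bar K$ and $\Sigma$ commute with permutations of the copies, so $a$ is an eigenvector of each. Consequently
\begin{equation}\label{dbar}
\bar d(z)=\frac{1}{z+4\gamma-h_f(z)-S(z)}\,,\qquad h_f=4\gamma+\langle a,\bar Ka\rangle\,,\quad S=\langle a,\Sigma a\rangle\,.
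\end{equation}
Because $\Bc a=-4\gamma a$, we have $h_f(0)=\Ot(\alpha^2)$.

We now bound $\Sigma$ on $\Uc$. A gap between two blocks has $x_i\ge\nu_1$, so Eq.~\eqref{Gx} applies to it. Consider next a fast cluster of span $u$ containing $j$ slow vertices, separated by inner gaps $u_1,\dots,u_{j-1}$. Since $5\gamma+\alpha\le\ell$, we have $|e^{-zu}|\le e^{\ell u}\prod_ie^{-\alpha u_i}$. We integrate each $u_i$ over $(0,\infty)$ and the position of the first vertex over the span. With $\|Z\|=2$, the block is bounded by
\begin{equation}\label{block}
2^j\int du\,uke^{\ell u}\prod_{\rm inner\ gaps}\frac1{\alpha+x_i}=2^j\,\Ot(\alpha)\prod_{\rm inner\ gaps}\frac1{\alpha+x_i}\,.
\end{equation}
Each slow vertex is either uncovered, or the first in a cluster, or in the same cluster as its predecessor. There are thus at most $3^{2n}$ groupings into blocks, and there are $3^n$ choices of copies. The part of $\Sigma$ with $n$ slow lines therefore satisfies
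\begin{equation}\label{Sn}
\|\Sigma_n(z)\|\le\big[\Ot(1)\big]^n\sum_{\rm pairings}\int\prod_{l=1}^n\mu_s(d\nu^{(l)})\prod_{i=1}^{2n-1}\frac1{\alpha+x_i}\,,
\end{equation}
where $\Ot(1)$ does not depend on $n$.

The denominators compensate for the factorial number of pairings. Fix which vertices open a line and which close one, in at most $4^n$ ways, and fix the rate at each opening. Write $\mu_s(d\nu)=\nu\cdot\mu_s(d\nu)/\nu$ and assign the factor $\nu$ to the closing vertex. Summing over which open line is closed there gives the $x_i$ of the preceding gap, and $x_i/(\alpha+x_i)\le1$. We perform these sums starting from the last closing. Each of the other $n-1$ gaps gives at most $1/\alpha$. By Eq.~\eqref{sizes},
\begin{equation}
\|\Sigma_n(z)\|\le\big[\Ot(1)\big]^n\alpha^{1-n}\Big(\int\frac{\mu_s(d\nu)}{\nu}\Big)^n=\alpha\,\big[\Ot(\alpha)\big]^n\,.
\end{equation}
Thus $\Sigma$ converges uniformly on $\Uc$ and is analytic there. The terms with $n\ge2$ add up to $\Ot(\alpha^3)$. By Eq.~\eqref{block}, so do the terms with $n=1$ that have a slow vertex inside a fast cluster. We conclude that, on $\Uc$,
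\begin{equation}\label{S}
S(z)=\sum_{b=1}^3\int\mu_s(d\nu)\,\langle Z_ba,G(z+\nu)Z_ba\rangle+\Ot(\alpha^3)=\Ot(\alpha^2)\,.
\end{equation}
In particular, both $h=h_f$ on $\mathrm{Re}\,z>-5\gamma$ and $h=h_f+S$ on $\Uc$ satisfy
\begin{equation}\label{h}
h(z)=O(\alpha)\,,\qquad h(z)=\Ot(\alpha)\,(\alpha+|z|)\,.
\end{equation}

\vspace{0.2cm}
\noindent{\bf The determinant above $T_c$.}

Let $\nu_1\ge(1+\delta)\gamma$. Then the half-plane $\mathrm{Re}\,z\ge-(4+\delta/2)\gamma$ lies in $\Uc$. In this half-plane Eq.~\eqref{h} gives $|h|\le\Ot(\alpha)|z+4\gamma|$ outside the disc $|z+4\gamma|<\delta\gamma/4$. By Rouch\'e's theorem, $\bar d$ has exactly one pole there, at $-\gamma'=-4\gamma+\Ot(\alpha^2)$. The pole is real, because $d(t)$ is real. Its residue is $1+\Ot(\alpha)$, by Cauchy's estimate for $h'$.

The difference $\bar d-(z+4\gamma)^{-1}$ decays as $|z|^{-2}$, so we can move its inversion contour to the boundary of the half-plane. The integral of its modulus along that line is bounded by a constant times
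\begin{equation}
\int_{-\infty}^\infty dy\,\frac{\min\{\alpha,\;\Ot(\alpha)(\alpha+|y|)\}}{(\alpha+|y|)^2}=\Ot(\alpha)\,.
\end{equation}
Hence, uniformly for all $t\ge0$,
\begin{equation}\label{above}
d(t)=e^{-\gamma't}\big[1+\Ot(\alpha)\big]>0\,.
\end{equation}
This proves the first half of (C).

Let $d_f$ be the determinant computed with fast lines only, so that $\bar d_f=1/(z+4\gamma-h_f)$. The same argument shows that $d_f$ has the form~\eqref{above} for every $T=O(\alpha)$, with no condition on $\nu_1$.

\vspace{0.2cm}
\noindent{\bf The determinant below $T_c$.}

Let $\nu_1\le(1-\delta)\gamma$ and $t\le1/r$. Then $d_f(t)=e^{-4\gamma t}[1+\Ot(\alpha)]$. We invert
\begin{equation}
\bar d-\bar d_f=S\,\bar d\,\bar d_f
\end{equation}
along the line $\mathrm{Re}\,z=-4\gamma+r$, with four rectangular detours to the right. These occupy the strips $|\mathrm{Im}\,z-m\tilde\Omega|\le\gamma$, $m=\pm1,\pm3$, and reach $\mathrm{Re}\,z=-3\gamma-\nu_1+r$.

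The contour and the region to its right lie in $\Uc$, and $|z+4\gamma|\ge r$ there. By Eq.~\eqref{h}, both $\bar d$ and $\bar d_f$ equal $(z+4\gamma)^{-1}[1+\Ot(\alpha)]$ in that region, so no pole is crossed. Since $e^{rt}\le e$, the straight parts contribute $\Ot(\alpha^2/r)e^{-4\gamma t}=\Ot(\alpha)e^{-4\gamma t}$.

On detour $m$ we have $\bar d\,\bar d_f=-(m\Omega)^{-2}+\Ot(\alpha)$, and we can insert Eq.~\eqref{G} in Eq.~\eqref{S}. By Eq.~\eqref{Z}, $P_{\pm3}Z_ba=0$. The vector $P_{\pm1}Z_ba$ has two components. The transition $e_0\to e_\pm$ leads to the eigenvalue $-3\gamma\pm i\tilde\Omega$ of $\Bc$, and the transition $e_\mp\to e_0$ leads to $-5\gamma\pm i\tilde\Omega$. In the vector $a$, a given copy is in a given basis state with weight $1/3$. After summing over $b$, each component therefore has weight $2\Delta^2/\Omega^2$. Thus $\bar d-\bar d_f=\Ot(\alpha^3)$ on the detours $m=\pm3$, while on the detours $m=\pm1$
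\begin{equation}\label{detour}
\bar d-\bar d_f=-\frac{2\Delta^2}{\Omega^4}\int\mu_s(d\nu)\left[\frac1{z+\nu+3\gamma\mp i\tilde\Omega}+\frac1{z+\nu+5\gamma\mp i\tilde\Omega}\right]+\Ot(\alpha^3)\,.
\end{equation}

The detours have length $O(\alpha)$, so the errors contribute $\Ot(\alpha^4)e^{-(3\gamma+\nu_1)t}$. To integrate the explicit term of Eq.~\eqref{detour}, we complete each detour to a closed rectangle extending to $\mathrm{Re}\,z=-6\gamma-\nu_*$. The added sides have length $\Ot(\alpha)$ and stay at distance at least $\gamma$ from the poles. They contribute $\Ot(\alpha^3)e^{-4\gamma t}$, and so do the residues of the second fraction. Taking the residues of the first fraction, we obtain
\begin{equation}\label{below}
d(t)=e^{-4\gamma t}\big[1+\Ot(\alpha)\big]+\frac{4\Delta^2}{\Omega^4}\,D_s(t)\,e^{-3\gamma t}\cos\tilde\Omega t+\Ot(\alpha^4)\,e^{-(3\gamma+\nu_1)t}\,,
\end{equation}
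uniformly for $t\le1/r$.

It remains to check that the oscillating term dominates the last one. For $T>0$ the interval $[\nu_1,\nu_1+r]$ contains $N\ge r/\nu_1$ Matsubara frequencies. Its $\mu_s$-measure is then at least $\alpha\nu_1^2N(N+1)/4\ge\alpha r^2/4$. The lower bound $\alpha r^2/4$ holds also at $T=0$. Together with Eq.~\eqref{sizes}, this gives
\begin{equation}
\frac{\alpha r^2}{4e}\le-D_s(t)\,e^{\nu_1t}\le\Ot(\alpha^3)\,,\qquad t\le1/r\,.
\end{equation}
Equation~\eqref{below} can therefore be written as
\begin{equation}
e^{4\gamma t}d(t)=1+\Ot(\alpha)-A(t)\big[\cos\tilde\Omega t+\Ot(\alpha)\big]\,,\qquad
\ln A(t)=(\gamma-\nu_1)t-3\lambda+O(\ln\lambda)\,.
\end{equation}
Put $t_\pm=(3\lambda\pm C'\ln\lambda)/(\gamma-\nu_1)$, with $C'$ a large constant. Both times are $O(\lambda/\alpha)$, well below $1/r$. For $t\le t_-$ we have $A<1/2$, so $d(t)>0$. During the period $2\pi/\tilde\Omega$ following $t_+$ we have $A>2$, so $d(t)<0$ when the cosine equals one. The first zero thus lies between $t_-$ and $t_++2\pi/\tilde\Omega$. Since $\gamma-\nu_1=2\pi(T_c-T)$, this is Eq.~\eqref{tstar}, and the proof of (C) is complete.

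\end{document}
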